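\documentclass[12pt,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{observation}[thm]{Observation}
\newtheorem{conclusion}[thm]{Conclusion}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\fs}[1]{{}^{\omega>}#1}
\newcommand{\PS}[1]{\mathcal{P}({}^{\omega>}#1)}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\V}{\mathbf{V}}

\begin{document}

\title[The Automorphism Tower by Iterated Conjugation]
{Bounding the Automorphism Tower Without Choice by Iterated Conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
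Kaplan and Shelah proved in $ZF$ that the heights of the automorphism towers
of all centerless groups of power at most $|k|$ lie below a single ordinal
onto which $\PS{k}$ can be mapped. We give a simpler proof. Starting from an
element $x$ of the tower of $G$, we repeatedly replace $x$ by $xgx^{-1}$ with
$g\in G$, and record which sequences of moves end at which members of $G$.
This record is already a subset of $\fs{G}$. One induction shows that it
determines $x$, and one use of Replacement then gives both the termination of
the towers and the uniform bound. We also obtain a short proof that the tower
is absolute to inner models containing $\PS{k}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Background}

A centerless group sits inside its automorphism group, which is centerless
too. Iterating, and taking unions at limits, one obtains the automorphism
tower $G=G^0\le G^1\le\cdots\le G^\alpha\le\cdots$. Its height $\tau_G$ is the
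first $\alpha$ with $G^{\alpha+1}=G^\alpha$.

Wielandt \cite{Wie} showed that finite centerless groups have finite height.
For infinite $G$, Thomas \cite{Tho1,Tho2} proved $\tau_G<(2^{|G|})^+$, using
Fodor's lemma; the strict inequality is due independently to Felgner (see
\cite{HK}). According to \cite{KS2}, the bound also comes out of earlier work
of Faber \cite{Fab}, which we know only through that account. Just, Shelah and
Thomas \cite{JST} showed that for uncountable groups no better explicit bound
is provable in $ZFC$. Recently Halevi and Kaplan \cite{HK} found, for each
infinite $\kappa$, a centerless group of power $\kappa$ and height $\kappa^+$.

Kaplan and Shelah \cite{KS} simplified the proof of Thomas' theorem and
removed the axiom of choice from it. Theirs is the simplest earlier proof that
we know of. They identify an element of $G^\alpha$ by its quantifier free type
over $G$ and encode types as subsets of $\fs{G}$. They then bound $\tau_G$ by
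recognizing the tower as a normalizer tower, and make the bound uniform in $G$
by a further argument.

\subsection*{Results}

For a set $k$, let $\tau_{|k|}$ be the least ordinal exceeding $\tau_G$ for
all centerless $G$ with $|G|\le|k|$. For a set $X$, let $\theta_X$ be the
least nonzero ordinal which is not a surjective image of $X$. We reprove the
main theorem of \cite{KS} (Theorem 1.1 and Main Theorem 3.16 there; all such
numbers refer to the 2006 preprint).

\begin{thm}\label{thm:intro}
$(ZF)$ For every set $k$, the ordinal $\tau_{|k|}$ exists and
$\tau_{|k|}<\theta_{\PS{k}}$. In other words, $\PS{k}$ maps onto an ordinal
which exceeds $\tau_G$ for every centerless group $G$ with
$|G|\le|k|$.\footnote{The sentence explaining the inequality in
\cite[Theorem 1.1]{KS} omits the symbol $\mathcal P$. This is a misprint: by
\cite{HK} a countable group can have height $\omega_1$.}
\end{thm}

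The proof is simpler than that of \cite{KS} in two ways.

First, we replace the type of $x$ by a smaller invariant $c(x)$, built from
conjugation alone. It is a set of finite sequences from $G$ by definition, so
there are no group words to encode. Passing from $c(x)$ to $c(xgx^{-1})$ just
deletes an initial $g$, so we need no isomorphisms between generated subgroups
and no separate statement about centralizers.

Second, we treat all groups on subsets of $k$ at once, by a single function
whose range is an ordinal. Termination, uniformity and the strict inequality
are read off from this function together. Normalizer towers, the preliminary
bound for one group, and the distinction between finite and infinite heights
all drop out.

Several ideas are taken from \cite{KS}. The main one is to separate the
elements of the tower by an invariant in $\PS{G}$; our $c(x)$ amounts to a
fragment of their type. The successor step of Claim \ref{cla:code} is adapted
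from their Claim 3.8. Sending an element to its level, and pairing two sets by
concatenation, appear in their Claim 2.6 and Main Theorem 3.16. That an
element of the tower is determined by the way it conjugates $G$ is classical,
and underlies \cite{Tho1}. No result from these papers is assumed below.

We also recover two companion results of \cite{KS}: the bound for special
pairs (Theorem \ref{thm:special}), and the bound computed in an inner model
(Conclusion \ref{con:inner}). For the latter, one paragraph replaces the
argument in their appendix.

\subsection*{A note about reading this paper}

Section \ref{sec:main} contains the entire proof of Theorem \ref{thm:intro}.
Sections \ref{sec:special} and \ref{sec:inner} treat the companion results,
and are independent of each other.

\begin{notation}
We work in $ZF$ unless stated otherwise.
\begin{enumerate}
\item $\fs{k}$ is the set of finite sequences from $k$, and $s\cat t$ is
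concatenation. $|X|\le|Y|$ means that $X$ injects into $Y$.
\item In a group, $e$ is the identity and $x*y=xyx^{-1}$. The operation $*$ is
bracketed to the left: $x*g_1*g_2=(x*g_1)*g_2$.
\item A set $X$ which maps onto an ordinal $\beta$ also maps onto every
smaller nonzero ordinal, so in this case $\beta<\theta_X$.
\end{enumerate}
\end{notation}

\section{The Uniform Bound Without Choice}\label{sec:main}

\begin{defn}
The tower of a centerless group $G$ is given by $G^0=G$,
$G^{\alpha+1}=\Aut(G^\alpha)$, and $G^\delta=\bigcup_{\alpha<\delta}G^\alpha$
for limit $\delta$. Each $u\in G^\alpha$ is identified with the inner
automorphism $v\mapsto u*v$.
\end{defn}

\begin{rem}\label{rem:tower}
Under this identification,
\begin{equation}\label{eq:act}
x*u=x(u)\qquad\text{for } x\in G^{\alpha+1},\ u\in G^\alpha.
\end{equation}
In particular $G^{\alpha+1}$ is centerless, as is the union of a chain of
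centerless groups, so the recursion continues. To make the inclusions literal,
represent each non-inner $x\in\Aut(G^\alpha)$ by the pair $(G^\alpha,x)$.
Then $G^\alpha$ is a definable function of $G$ and $\alpha$. Once
$G^{\alpha+1}=G^\alpha$, the tower stays constant.
\end{rem}

\begin{defn}
The \emph{code} of an element $x$ of the tower of $G$ is
\[
c(x)=\bigl\{\langle g_1,\dots,g_n,h\rangle\in\fs{G}\ \big|\
n\ge0,\ \ x*g_1*\cdots*g_n=h\bigr\}.
\]
It does not depend on the group $G^\alpha\ni x$ in which it is computed.
\end{defn}

\begin{observation}\label{obs:code}
\mbox{}
\begin{enumerate}
\item\label{it:base} $c$ is one to one on $G$: for $x\in G$, the only sequence
of length one in $c(x)$ is $\langle x\rangle$.
\item\label{it:shift} For $g\in G$, the code of $x$ determines that of $x*g$:
\[
c(x*g)=\{s\neq\langle\rangle\mid\langle g\rangle\cat s\in c(x)\}.
\]
\item\label{it:inv} If $\pi\in\Aut(G^\alpha)$ fixes $G$ pointwise, then
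$c(\pi(u))=c(u)$ for all $u\in G^\alpha$. Indeed, $\pi$ and $\pi^{-1}$ carry
the equations $u*g_1*\cdots*g_n=h$ and $\pi(u)*g_1*\cdots*g_n=h$ to each
other.
\end{enumerate}
\end{observation}

\begin{claim}\label{cla:code}
For every ordinal $\alpha$, $c$ is one to one on $G^\alpha$.
\end{claim}

\begin{proof}
We use induction on $\alpha$. The case $\alpha=0$ is clause (\ref{it:base}).
At a limit stage, any two elements lie together in an earlier group.

Assume the claim for $\alpha$, and let $x,y\in\Aut(G^\alpha)$ have the same
code. For $g\in G$, the elements $x(g)=x*g$ and $y(g)=y*g$ of $G^\alpha$ have
the same code by (\ref{it:shift}), so they are equal. Thus $\pi=y^{-1}x$ fixes
$G$ pointwise. For $u\in G^\alpha$, the elements $\pi(u)$ and $u$ of
$G^\alpha$ now have the same code by (\ref{it:inv}), so they too are equal.
Hence $x=y$.
\end{proof}

\begin{mainthm}\label{thm:main}
$(ZF)$ For every set $k$, the ordinal $\tau_{|k|}$ exists and
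$\tau_{|k|}<\theta_{\PS{k}}$.
\end{mainthm}

\begin{proof}
Isomorphic groups have isomorphic towers, so it suffices to consider the set
$\mathcal G$ of centerless groups whose universe is a subset of $k$. For
$G\in\mathcal G$ and $x$ in its tower, put
\[
[G,x]=\{\langle a,b,ab\rangle\cat s\mid a,b\in G,\ s\in c(x)\}
\subseteq\fs{k}.
\]
This set is nonempty, since $\langle e,e\rangle\in c(x)$. The first three
entries of its members give the multiplication table of $G$. The remaining
entries give $c(x)$, and hence $x$ by Claim \ref{cla:code}. So the rule
\[
F([G,x])=\alpha\qquad\text{when } x\in G^{\alpha+1}\setminus G^\alpha
\]
defines a function on a subset of $\PS{k}\setminus\{\emptyset\}$. By
Replacement its range
\[
\sigma=\{\alpha\mid G^{\alpha+1}\ne G^\alpha\text{ for some }G\in\mathcal G\}
\]
is a set. It is downward closed, so it is an ordinal. As $\sigma\notin\sigma$,
every $G\in\mathcal G$ satisfies $G^{\sigma+1}=G^\sigma$, that is,
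$\tau_G\le\sigma$.

Give $F$ the value $\sigma$ wherever it is undefined, for instance at
$\emptyset$. Now $F$ maps $\PS{k}$ onto $\sigma+1$, and therefore
$\tau_{|k|}\le\sigma+1<\theta_{\PS{k}}$.
\end{proof}

\begin{conclusion}
$(ZFC)$ For infinite $\kappa$ we have $\theta_{\PS{\kappa}}=(2^\kappa)^+$, so
$\tau_\kappa<(2^\kappa)^+$. This is Thomas' theorem.
\end{conclusion}

\section{Back to Special Pairs}\label{sec:special}

The other statement called a main theorem in \cite{KS}, numbered 3.15, bounds
the height of one group in terms of a subset $A$. Its hypothesis is about
types, so here we do use them, and the induction becomes a condensed form of
the one in \cite{KS}.

\begin{defn}
Let $G$ be centerless and $A\subseteq G$. A \emph{word} is a finite sequence
of letters $z^{\pm1}$ and $a^{\pm1}$, where $z$ is a variable and $a\in A$.
For $x$ in the tower of $G$, let $t(x)$ be the set of words $w$ with $w(x)=e$.
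Following \cite{KS}, call $(G,A)$ \emph{special} if $t$ is one to one on $G$.
\end{defn}

\begin{thm}\label{thm:special}
$(ZF)$ If $G$ is centerless and $(G,A)$ is special, then
$\tau_G<\theta_{\PS{A}}$.
\end{thm}

\begin{proof}
The three clauses of Observation \ref{obs:code} have analogues for $t$. It is
one to one on $G$ by assumption. For $a\in A$, the set $t(x)$ determines
$t(x*a)$, by substituting $za^{\pm1}z^{-1}$ for $z^{\pm1}$. Finally, an
automorphism of $G^\alpha$ which fixes $A$ pointwise preserves $t$. So the
proof of Claim \ref{cla:code}, with $g$ ranging over $A$ and $\pi$ fixing $A$,
shows that $t$ is one to one on every $G^\alpha$.

We may assume $\tau_G>0$, so $G\ne\{e\}$. An element of $G$ centralizing $A$
acts on $G$ by an automorphism preserving $t$, hence trivially, so it is $e$.
If $|A|\le1$, this gives first $A\subseteq\{e\}$ and then $G=\{e\}$. Thus
there are distinct $p,q\in A$. Replacing the letters $a,a^{-1},z,z^{-1}$ by
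the blocks
\[
\langle p,p,a\rangle,\quad\langle p,q,a\rangle,\quad
\langle q,p,p\rangle,\quad\langle q,q,p\rangle
\]
respectively, we inject the set of words into $\fs{A}$, and may regard $t(x)$
as a member of $\PS{A}$. Send $t(x)$ to $\alpha$ when
$x\in G^{\alpha+1}\setminus G^\alpha$, and all other members of $\PS{A}$ to
$0$. This maps $\PS{A}$ onto $\tau_G$.
\end{proof}

\section{The Inner Model Result}\label{sec:inner}

Let $\V'$ be a transitive class model of $ZF$ containing the true power set
$\PS{k}$. Then $k\in\V'$. Let $\mathcal G$ be as in the proof of Main Theorem
\ref{thm:main}. A multiplication table on a subset of $k$ is a member of
$\PS{k}$, so $\mathcal G$ is the same in $\V'$ and in the universe $\V$. The
next lemma is the case of \cite[Lemma 3.17]{KS} needed for the conclusion
below.

\begin{lem}\label{lem:abs}
For $G\in\mathcal G$ and every ordinal $\alpha\in\V'$, we have
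$(G^\alpha)^{\V'}=G^\alpha$.
\end{lem}

\begin{proof}
We use induction on $\alpha$. Unions and the identification in Remark
\ref{rem:tower} are absolute. So it suffices to show that if
$H=G^\alpha\in\V'$, then every $x\in\Aut(H)$ lies in $\V'$. The function
$c\restriction H$ is defined absolutely from $G$ and $H$, so it lies in $\V'$,
and so does $c(x)\in\PS{k}$. By \eqref{eq:act} and Claim \ref{cla:code}, for
$g\in G$ the value $x(g)$ is the unique member of $H$ with code
$\{s\ne\langle\rangle\mid\langle g\rangle\cat s\in c(x)\}$. Hence
$f=x\restriction G\in\V'$. For $v\in H$ let
\[
c^f(v)=\{\langle g_1,\dots,g_n,h\rangle\in\fs{G}\mid
v*f(g_1)*\cdots*f(g_n)=f(h)\}.
\]
The function $c^f$ lies in $\V'$. Applying $x^{-1}$ to the defining equation
gives $c^f(v)=c(x^{-1}(v))$. By Claim \ref{cla:code} again,
\[
x=\{(u,v)\in H\times H\mid c(u)=c^f(v)\}\in\V'.\qedhere
\]
\end{proof}

\begin{conclusion}[{\cite[Theorem 3.18]{KS}}]\label{con:inner}
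$\tau_{|k|}=(\tau_{|k|})^{\V'}<(\theta_{\PS{k}})^{\V'}$. In particular,
$\tau_{\aleph_0}<(\theta_{\mathbb R})^{L(\mathbb R)}$.
\end{conclusion}

\begin{proof}
Main Theorem \ref{thm:main} holds in $\V'$, and by Lemma \ref{lem:abs} each
$G\in\mathcal G$ has the same height in $\V'$ as in $\V$. For the last
statement take $k=\omega$: the set $\PS{\omega}$ belongs to $L(\mathbb R)$ and
is in bijection with $\mathbb R$ there.
\end{proof}

\end{document}
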